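\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lambda^\star}
\newcommand{\xs}{x^\star}

\title{A short proof of the threshold for bootstrap processes\\ in evolving simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a random simplicial complex of dimension $d\geq 3$ in which each new vertex carries a random weight and is joined to a $(d-1)$-face chosen according to its fitness. Fountoulakis and Przykucki located the critical probability for a family of bootstrap percolation processes on this complex. We give a short, self-contained proof of their theorem, including its boundary case. A single drift inequality replaces the limit theory of generalised P\'olya urns, and a single binomial random variable replaces the multi-phase construction of disjoint faces around a vertex.
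\end{abstract}

\section{Introduction}

In networks that grow by preferential attachment, such as those of Barab\'asi and Albert~\cite{BA}, the oldest vertices have polynomially large degrees. This has a strong effect on \emph{bootstrap percolation}, the process of Chalupa, Leath and Reich~\cite{CLR} in which a vertex is infected once enough of its neighbours are. Even a sparse random set of infected vertices can infect the hubs, and the hubs then infect everything else. Fountoulakis and Przykucki~\cite{FP} established this behaviour in higher dimensions. The purpose of this paper is to give a simpler proof of their result.

\subsubsection*{The bootstrap process on a simplicial complex}

A \emph{simplicial complex} $\K$ on a finite vertex set $V$ is a family of subsets of $V$ that is closed under taking subsets. Its members of size $s+1$ are its \emph{$s$-faces}, and its dimension $d$ is the largest $s$ for which there is an $s$-face.

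Fix positive integers $r,k$ with $rk\leq d$. We say that a set $A$ \emph{triggers} a vertex $v$ in $\K$ if there are $r$ pairwise disjoint $k$-element subsets of $A\setminus\{v\}$, each of which forms a face together with $v$. The \emph{$(r,k)$-bootstrap process} starts from a set $A_0\subseteq V$ of infected vertices, and $A_{i+1}$ consists of $A_i$ and the vertices that $A_i$ triggers. We write $\overline{A_0}=\bigcup_i A_i$, and say that $A_0$ \emph{percolates} if $\overline{A_0}=V$.

\subsubsection*{The model: inhomogeneous dynamic simplicial complexes}

Let $d\geq 3$, let $\mu$ be a probability measure with finite support $S\subset(0,1]$, and let $f$ be a positive symmetric function of $d$ variables. The \emph{fitness} $f(\sigma)$ of a $(d-1)$-face $\sigma$ is the value of $f$ at the weights of its vertices.

We start from a finite $d$-dimensional complex $\K_0$ whose vertex set $V_0$ consists of negative integers with weights in $S$. All of its $(d-1)$-faces are \emph{active}. At step $n\geq1$ the vertex $n$ arrives with an independent weight $w_n$ of law $\mu$, and \emph{subdivides} an active face $\sigma$ chosen with probability proportional to $f(\sigma)$. This means that $\sigma\cup\{n\}$ and its subsets are added to the complex. There are $d$ new $(d-1)$-faces; we call them the \emph{children} of $\sigma$, and they become active. The face $\sigma$ remains active in model~\textbf{A}, and ceases to be active in model~\textbf{B}. The resulting complex is $\K_n$, with vertex set $V_n=V_0\cup\{1,\dots,n\}$. The degree distribution of these complexes was studied by Fountoulakis, Iyer, Mailler and Sulzbach~\cite{FIMS}.

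\subsubsection*{Notation}

An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. The letter $C$ denotes a positive constant that may change from line to line but never depends on $n$, $p$, time or the vertex considered. We write $f_{\min}>0$ for the smallest possible fitness.

\subsection{The growth rates}

The critical probability is expressed through the eigenvalues of some finite matrices. Let $a=\{a_1,\dots,a_m\}$ be a multiset of elements of $S$, and let $a^{j,y}$ be obtained from it by changing $a_j$ to $y$. Put $\chi=0$ in model~\textbf{A} and $\chi=1$ in model~\textbf{B}. For a function $h$ on the multisets of size $m$, define
\[
(Rh)(a)=\sum_{j=1}^m\sum_{y\in S}\mu(y)\,h(a^{j,y})-\chi\, h(a).
\]
Taking $m=d$, we set $(Mh)(a)=f(a)(Rh)(a)$. Taking $m=d-1$ and $x\in S$, we set $(M_xh)(a)=f(x,a)(Rh)(a)$.

The matrices $M$ and $M_x$ are non-negative off the diagonal. They are irreducible, since any multiset can be changed into any other one entry at a time. By the Perron--Frobenius theorem, the eigenvalue of largest real part of such a matrix is real and has a strictly positive eigenvector. We denote this eigenvalue by $\lambda$ for $M$ and by $\lambda_x$ for $M_x$. Finally, we let $\ls=\max_{x\in S}\lambda_x$ and fix a weight $\xs$ that attains the maximum.

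In~\cite{FP} the numbers $\lambda$ and $\lambda_x$ are introduced as limits of normalised total fitness, and are afterwards identified with these eigenvalues. Remark~\ref{rem:limits} checks independently that the definitions agree.

\subsection{Main result: the critical probability}

Let $A_0$ contain each vertex of $V_n$ with probability $p=p(n)$, independently of the other vertices and of $\K_n$.

\begin{thm}[Fountoulakis and Przykucki~\cite{FP}]\label{thm:main}
Let $p_c=n^{-\ls/(k\lambda)}$ and let $\omega=\omega(n)\to\infty$. In both models, the $(r,k)$-bootstrap process on $\K_n$ has the following properties.
\begin{enumerate}
\item If $p=\omega p_c$, then w.h.p.\ $\overline{A_0}$ contains every vertex that lies in a $(d-1)$-face of $\K_n$. Thus $A_0$ percolates w.h.p.\ whenever each vertex of $\K_0$ lies in a $(d-1)$-face, for instance when $\K_0$ is a single $d$-simplex.
\item If $\ls/\lambda>1/r$ and $p=p_c/\omega$, or if $\ls/\lambda=1/r$ and $p=p_c(\log n)^{-1/(rk)}/\omega$, then w.h.p.\ $A_1=A_0$.
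\end{enumerate}
\end{thm}

We have made explicit two conditions on $\K_0$ that are used tacitly in~\cite{FP}: its weights belong to $S$, and, for percolation, its vertices lie in $(d-1)$-faces. Section~\ref{sec:examples} shows that neither can simply be omitted. For preferential attachment graphs, results of the same kind are due to Abdullah and Fountoulakis~\cite{AF} and to Ebrahimi, Gao, Ghasemiesfeh and Schoenebeck~\cite{EGGS}.

\subsubsection*{Sketch of proof}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{FP}, and we keep its outline. Above $p_c$, a face whose vertices all have weight $\xs$ is infected in the first round, and the infection spreads from there. Below $p_c$, a first moment bound shows that no vertex is triggered. Like~\cite{FP}, we use the continuous time embedding of Athreya and Karlin~\cite{AK68}.

To carry this out, \cite{FP} invokes almost sure limit theorems for the composition and the split times of an urn~\cite{AK67,AK68}, together with a moment estimate of Janson~\cite{Janson}. From these it derives simultaneous estimates on the birth times of the vertices and two tail bounds on degrees. It then builds disjoint faces around a hub in $d-1$ phases, each with a relabelling procedure and a comparison with geometric random variables. In the subcritical case it treats early and late vertices separately.

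We use none of these steps. Being triggered is preserved as the complex grows, so it is enough to examine the continuous time complex at two deterministic times that enclose the birth of vertex $n$. All the growth estimates we need are instances of one inequality, $\E N(t)^s\leq Ce^{s\gamma t}$, for a branching population $N(t)$ with growth rate $\gamma$. We apply it with $s=1$, $s=r$ and one negative $s$, and prove all cases by the same Taylor expansion. The disjoint faces come from the last unit of time, during which each active face at a hub independently has a constant chance of producing a simplex made of the hub and $d$ new vertices.

\subsubsection*{Organisation of the paper}

Section~\ref{sec:branching} contains the embedding and the moment inequality, and Section~\ref{sec:proof} the proof of Theorem~\ref{thm:main}. We give examples in Section~\ref{sec:examples} and discuss extensions in Section~\ref{sec:further}.

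\section{Reduction to branching processes}\label{sec:branching}

Let each active face $\sigma$ be subdivided at rate $f(\sigma)$, independently of the others. Write $\K(t)$ for the complex at time $t\geq 0$ and $\F_t$ for the history up to that time. Let $\tau_v$ be the birth time of vertex $v$, with $\tau_v=0$ for $v\in V_0$. The next face to be subdivided is always chosen with probability proportional to its fitness, so we may take $\K_n=\K(\tau_n)$.

By a \emph{branching process} we mean the following. There are finitely many types of particles and a fixed integer $b\geq1$. Independently of the others, a particle of type $a$ splits at a rate $f(a)>0$ into $b+1$ particles, whose types $a'_0,\dots,a'_b$ have a joint law depending only on $a$. The process has \emph{growth rate} $\gamma$ if some strictly positive function $h$ satisfies
\begin{equation}\label{eq:eigen}
f(a)\,\E\big[h(a'_0)+\dots+h(a'_b)-h(a)\big]=\gamma h(a)\qquad\text{for every type }a.
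\end{equation}
Choosing $a$ to minimise $h$ shows that $\gamma>0$. We write $T_m$ for the time of the $m$th split. The total rate after $m$ splits is $O(m)$, so $T_m\to\infty$ almost surely.

Our complex contains two kinds of branching process. In model~\textbf{A} we count the subdivided face among the particles into which it splits.
\begin{itemize}
\item The active faces, typed by their multisets of weights, form a branching process with $b=d-\chi$. Here \eqref{eq:eigen} reads $Mh=\gamma h$, so the growth rate is $\lambda$.
\item From time $\tau_v$ on, the active faces containing a vertex $v$ of weight $x$, typed by the weights of their other vertices, form a branching process with $b=d-1-\chi\geq1$. Here \eqref{eq:eigen} reads $M_xh=\gamma h$, so the growth rate is $\lambda_x$.
\end{itemize}
We write $N_v(t)$ for the size of the second population at time $t\geq\tau_v$. Note that $N_v(\tau_v)=d$ for all $v\geq1$.

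\subsection{The moments of the population}

Bounds like the next one are known: see Janson~\cite{Janson} for positive moments and Piau~\cite{Piau} for harmonic moments with one type. Our proof is a drift argument of the standard kind~\cite{MT}, applied to a corrected power of the classical eigenvector martingale~\cite[Chapter~V]{AN}. Corrected powers of degrees play a similar role in the work of M\'ori~\cite{Mori}.

\begin{lem}\label{lem:moments}
Let $N(t)$ be the size of a branching process with growth rate $\gamma$ and $N(0)\geq1$, and let $\eps=\min_a f(a)/(2\gamma)$. For every real $s\geq-\eps$ there is a constant $C$, independent of the initial population, such that
\[
\E\, N(t)^s\leq C\,N(0)^s e^{s\gamma t}\qquad\text{for all }t\geq0.
\]
\end{lem}

\begin{proof}
Consider a population of size $N\geq1$, and let $H$ and $Z$ be the sums of $h$ and of $f$ over its particles. Let primes denote values after the next split. Then $N'=N+b$ and $|H'-H|\leq C$, and summing \eqref{eq:eigen} over the particles gives $\E[H'-H]=\gamma H/Z$.

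Since $N\min h\leq H\leq N\max h$, the ratio $H'/H$ lies in a fixed compact subinterval of $(0,\infty)$ and differs from $1$ by at most $C/N$. Taylor's theorem therefore gives a constant $B>0$ such that
\[
\E\,(H'/H)^s\leq 1+\frac{s\gamma}{Z}+\frac{B}{N^2}\leq\Big(1+\frac{s\gamma}{Z}\Big)e^{2B/N^2}.
\]
The second inequality holds because $1+s\gamma/Z\geq1/2$, by the choice of $\eps$. To absorb the last factor, put
\[
\Phi=H^s e^{4B/N}.
\]
As $1/N-1/N'\geq1/(2N^2)$, we get $\E\,\Phi'\leq(1+s\gamma/Z)\Phi$, that is,
\[
Z\,\E[\Phi'-\Phi]\leq s\gamma\,\Phi .
\]
The left-hand side is the generator of the process applied to $\Phi$. The process stopped at $T_m$ is a finite Markov chain, so Dynkin's formula yields $\E[e^{-s\gamma(t\wedge T_m)}\Phi(t\wedge T_m)]\leq\Phi(0)$. Letting $m\to\infty$, Fatou's lemma gives $\E\,\Phi(t)\leq\Phi(0)e^{s\gamma t}$. This proves the lemma, because $\Phi/N^s$ lies between two positive constants.
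\end{proof}

\begin{cor}\label{cor:window}
Fix a non-empty initial population. If $L=L(n)\to\infty$, then w.h.p.\ $|T_n-\gamma^{-1}\log n|\leq L$.
\end{cor}

\begin{proof}
Let $t_\pm=\gamma^{-1}\log n\pm L$. If $T_n<t_-$, then $t_->0$ and $N(t_-)\geq n$. If $T_n>t_+$, then $N(t_+)\leq Cn$. Markov's inequality and Lemma~\ref{lem:moments}, with $s=1$ and $s=-\eps$ respectively, give
\[
\Prob(T_n<t_-)\leq Cn^{-1}e^{\gamma t_-}=Ce^{-\gamma L},\qquad
\Prob(T_n>t_+)\leq Cn^{\eps}e^{-\eps\gamma t_+}=Ce^{-\eps\gamma L}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:limits}
Let $Z_j$ be the total rate after $j$ splits. In~\cite{FP}, $\lambda$ and $\lambda_x$ are the constant almost sure limits of $Z_j/j$ in our two branching processes. Such a limit must equal $\gamma$. Indeed, given $(Z_j)_{j\geq0}$, the time $T_n$ has mean $\sum_{j<n}Z_j^{-1}$ and variance $\sum_{j<n}Z_j^{-2}\leq C$. By Corollary~\ref{cor:window}, it follows that $(\log n)^{-1}\sum_{j<n}Z_j^{-1}\to1/\gamma$ in probability.
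\end{rem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\emph{Mark} each element of $V_0\cup\{1,2,\dots\}$ with probability $p$, independently of the others and of the growth of the complex, and let $A_0$ be the set of marked vertices of $V_n$. We say that $v$ is \emph{triggered at time $t$} if the marked vertices trigger it in $\K(t)$. A triggered vertex stays triggered, and $A_1$ consists of $A_0$ and the vertices triggered at time $\tau_n$. Define
\begin{equation}\label{eq:times}
t_\pm=\frac{\log n}{\lambda}\pm\frac{\log\omega}{2\ls},
\qquad\text{so that}\qquad
p_c^k\,e^{\ls t_\pm}=\omega^{\pm1/2}.
\end{equation}
By Corollary~\ref{cor:window}, w.h.p.\ $t_-\leq\tau_n\leq t_+$.

\subsection{Supercritical case}

Fix a time $t\geq0$, and order the vertices of each face active at time $t$ in a way that depends only on $\F_t$. Given such a face $\sigma=(v_1,\dots,v_d)$, we replace its vertices by new ones, one at a time. Put $\sigma_0=\sigma$. For $j=1,\dots,d$, let $u_j$ be the first vertex born after time $t$ that subdivides $\sigma_{j-1}$, and let
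\[
\sigma_j=\{u_1,\dots,u_j,v_{j+1},\dots,v_d\},
\]
which is a child of $\sigma_{j-1}$. We call $\sigma$ \emph{fertile} if $u_1,\dots,u_d$ are all born by time $t+1$ and all have weight $\xs$. In that case $\{v_d,u_1,\dots,u_d\}=\sigma_{d-1}\cup\{u_d\}$ is a face of $\K(t+1)$.

\begin{lem}\label{lem:fertile}
Distinct faces active at time $t$ give disjoint sets $\{u_1,\dots,u_d\}$. Given $\F_t$, these faces are fertile independently, each with probability at least
$c=\big(\mu(\xs)(1-e^{-f_{\min}/d})\big)^d$.
\end{lem}

\begin{proof}
Any $u_j$ determines $\sigma$: start at the face that $u_j$ subdivided, and pass from child to parent until a face of $\K(t)$ is reached. This proves disjointness. Given $\F_t$, the processes that grow from distinct active faces after time $t$ are independent. Finally, given the earlier replacements, each of the $d$ replacements takes time at most $1/d$ and brings a vertex of weight $\xs$ with probability at least $\mu(\xs)(1-e^{-f_{\min}/d})$.
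\end{proof}

\begin{proof}[Proof of Part 1 of Theorem~\ref{thm:main}]
We begin with a single vertex.

\begin{clm}\label{clm:hub}
For each fixed $v\geq1$, conditionally on $w_v=\xs$, w.h.p.\ $v\in A_1$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:hub}]
Let $t=t_--1$. By \eqref{eq:times} we have $p^ke^{\ls t}=e^{-\ls}\omega^{k-1/2}\to\infty$, and hence also $t\to\infty$, since $p\leq 1$. On the event $\tau_v\leq t$, Lemma~\ref{lem:moments} applied to the active faces containing $v$ gives
\[
\E\big[(p^kN_v(t))^{-\eps}\mid\F_{\tau_v}\big]\leq C\,e^{\eps\ls\tau_v}\,(p^ke^{\ls t})^{-\eps}.
\]
The variable $\tau_v$ is finite and does not depend on $n$, so the right-hand side tends to $0$ almost surely. By Markov's inequality and bounded convergence, $p^kN_v(t)\to\infty$ in probability.

Order each of the $N_v(t)$ active faces containing $v$ so that $v$ comes last. Count those which are fertile and whose vertices $u_1,\dots,u_k$ are all marked. By Lemma~\ref{lem:fertile}, given $\F_t$ this count stochastically dominates $\mathrm{Bin}(N_v(t),cp^k)$. The mean of this binomial variable tends to infinity in probability, so by Chebyshev's inequality the count is w.h.p.\ at least $r$. The corresponding sets $\{u_1,\dots,u_k\}$ are disjoint and marked, and each forms a face of $\K(t_-)$ with $v$. Thus w.h.p.\ $v$ is triggered at time $t_-\leq\tau_n$.
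\end{proof}

Under the parent--child relation, the $(d-1)$-faces form finitely many trees, one rooted at each $(d-1)$-face of $\K_0$. Every tree contains an active face at all times. Applying Lemma~\ref{lem:fertile} to one such face at each of the times $0,1,\dots,m-1$, we see that the probability that none of them is fertile is at most $(1-c)^m$. Hence, almost surely, every tree eventually contains a face made of non-initial vertices of weight $\xs$.

Take the first such face in each tree, and let $U$ be the union of these faces. This finite set does not depend on $n$, and for every $m$,
\[
\Prob(U\not\subseteq A_1)\leq\Prob(\max U>m)+\sum_{v=1}^m\Prob(w_v=\xs,\ v\notin A_1).
\]
Letting first $n\to\infty$ and then $m\to\infty$, Claim~\ref{clm:hub} shows that w.h.p.\ $U\subseteq A_1$. In that case every tree has a face in $\K_n$ that is fully infected after one round.

A parent and its child lie in a common $d$-face. Since $rk\leq d$, if either of them is fully infected then it triggers the remaining vertex of that $d$-face, and the other becomes fully infected too. The infection therefore travels along each tree and reaches every $(d-1)$-face of $\K_n$.
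\end{proof}

\subsection{Subcritical case}

\begin{proof}[Proof of Part 2 of Theorem~\ref{thm:main}]
Let $X(t)$ be the number of vertices triggered at time $t$. As w.h.p.\ $\tau_n\leq t_+$, it suffices to show that $\E X(t_+)\to0$.

A vertex $v$ lies in a bounded number of faces at birth. Each subdivision that adds faces containing $v$ adds at most $2^d$ of them, and increases $N_v$ by at least $1$. So $v$ lies in at most $C(1+N_v(t))$ faces of $\K(t)$. Any $r$ given disjoint $k$-sets are all marked with probability $p^{rk}$. The union bound, followed by Lemma~\ref{lem:moments} with $s=r$ applied from time $\tau_v$, gives
\[
\E X(t)\leq Cp^{rk}\,\E\sum_{v:\,\tau_v\leq t}(1+N_v(t))^r
\leq Cp^{rk}\,\E\sum_{v:\,\tau_v\leq t}e^{r\ls(t-\tau_v)}.
\]
Every birth increases the number of active faces. By Lemma~\ref{lem:moments} with $s=1$, the expected number of vertices born before time $j+1$ is therefore at most $Ce^{\lambda j}$. Grouping the vertices by $j=\lfloor\tau_v\rfloor$, we obtain
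\begin{equation}\label{eq:first}
\E X(t)\leq C\,\big(p^ke^{\ls t}\big)^r\sum_{j=0}^{\lfloor t\rfloor}e^{(\lambda-r\ls)j}.
\end{equation}

Now take $t=t_+$ and use \eqref{eq:times}. If $r\ls>\lambda$ and $p=p_c/\omega$, then the sum is bounded and $\E X(t_+)\leq C\omega^{-r(k-1/2)}\to0$. If $r\ls=\lambda$ and $p=p_c(\log n)^{-1/(rk)}/\omega$, then the sum is at most $t_++1$, and
\[
\E X(t_+)\leq C\,\omega^{-r(k-1/2)}\,\frac{\log n+\log\omega}{\log n}\to0.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

If $f\equiv1$, then $h\equiv1$ satisfies \eqref{eq:eigen} with $\gamma=b$. Hence $\ls/\lambda=(d-1)/d$ in model~\textbf{A}, and $\ls/\lambda=(d-2)/(d-1)$ in model~\textbf{B}, which is the random Apollonian network. Both parts of Theorem~\ref{thm:main} then apply for all $r\geq2$. A family of examples with non-constant fitness is worked out in~\cite[Section~4]{FP}.

We now turn to the two conditions on $\K_0$. An isolated vertex of $\K_0$ stays isolated and is infected only with probability $p$, so percolation does not hold for every initial complex.

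For the condition on weights, take model~\textbf{A} with $d=3$, $r=2$, $k=1$ and $S=\{1\}$. Let $\K_0$ be a simplex in which one vertex $v$ has weight $1/2$ and the others have weight $1$. Let $f=7/4$ on faces containing $v$ and $f=1$ otherwise. Then $\lambda=3$ and $\ls=2$, whereas $N_v$ has growth rate $7/2$. The number $N(t)$ of active faces satisfies $\frac{\mathrm d}{\mathrm dt}\E N=3\,\E N+\frac94\E N_v$, so $\E N(t)\leq Ce^{7t/2}$. At $t=\frac27\log n-\log\log n$, Markov's inequality and Lemma~\ref{lem:moments} show that w.h.p.\ $t<\tau_n$ and $v$ has at least $n^{0.9}$ neighbours. Thus for $p=p_c/\log n$ we have $v\in A_1\setminus A_0$ w.h.p., and Part~2 fails. It also fails if $\lambda$ is replaced by $7/2$ in the definition of $p_c$.

\section{Generalisations and open problems}\label{sec:further}

We used the assumption $d\geq3$ only to ensure that $d-1-\chi\geq1$. The proof therefore also covers model~\textbf{A} with $d=2$, an extension noted in~\cite{FP}.

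Inequality \eqref{eq:first} remains valid when $r\ls<\lambda$, and then gives $\E X(t)\leq Cp^{rk}e^{\lambda t}$. Together with Corollary~\ref{cor:window}, this shows that w.h.p.\ $A_1=A_0$ whenever $np^{rk}\to0$. Our argument does not decide what happens between $n^{-1/(rk)}$ and $p_c$ in this case, nor does it treat weight distributions with infinite support. Both questions were raised in~\cite{FP}.

\end{document}
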